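\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Que}[Teo]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}

\newcommand{\VR}{\mathcal O}
\newcommand{\MI}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\KP}{\mathcal Q}
\newcommand{\Der}{\mathfrak D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dfc}{def}

\title{On ramification ideals in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 13A18; Secondary 12J10, 12J20}
\keywords{Defect, depth, key polynomial, Okutsu sequence, ramification ideals}

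\begin{document}

\begin{abstract}
We compute all ramification ideals of a finite unibranched Galois extension of valued fields from an arbitrary generator $\theta$. The formula has one term for each step of an Okutsu sequence of $\theta$, and needs no hypothesis on the rank, the characteristic, the defect or the subgroup. It implies that the ramification ideals fall into at most as many isomorphism classes as the depth of the extension. We show that this is the only relation between the depth, the number of ideals and the number of classes. We also show that every finite $p$-group is the group of an immediate extension in which the known one-term formula fails for every generator and every subgroup of order greater than $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E=(L/K,v)$ be a nontrivial finite Galois extension of valued fields with group $G$, and assume that $v$ is $G$-invariant. Extend $v$ to an algebraic closure $\overline K$ and write $\Gamma=v\overline K$. For a subgroup $H$ of $G$, with fixed field $K_H$, we are concerned with the \textbf{ramification ideal}
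\[
I_H=\left(\frac{\sigma b-b}{b}\ \Big|\ \sigma\in H,\ b\in L^*\right)\subseteq\VR_L
\]
and with the set $\Ram(\E)=\{I_H\mid H\neq\{1\}\}$. The problem is to compute these ideals from one generator $\theta$ of $L/K$. Put
\[
\beta_H(b)=\min_{\sigma\in H}v(\sigma b-b),\qquad
D_m(\theta,K)=\{v(\theta-b)\mid b\in\overline K,\ \deg_Kb=m\},
\]
and let $S_\theta=\{v(\sigma\theta-\theta)\mid \sigma\in G\setminus\{1\}\}$. For a nonempty $S\subseteq\Gamma\cup\{\infty\}$, let $I_S$ be the set of all $c\in L$ with $vc\geq s$ for some $s\in S$.

For immediate extensions, Novacoski \cite[Theorem 4.4]{N1} proved the inclusion
\begin{equation}\label{oneterm}
I_{\beta_H(\theta)-D_1(\theta,K_H)}\subseteq I_H.
\end{equation}
Building on the prime degree computation of Kuhlmann and Rzepka \cite{KR}, he showed that equality holds when $K$ has rank one and characteristic $p$, and $1<|H|\leq p$.

This has since been extended in two directions. If $\theta$ is \emph{pure}, that is, of depth one, then $I_H=I_{\beta_H(\theta)-D_1(\theta,K)}$ for every nontrivial $H$. This is due to Dutta and Novacoski \cite{DN} for Henselian $K$; see \cite[Theorem 3.1]{N3} for general $K$. Groups that are products of pure subgroups are studied in \cite{N2}, where the ideals are described through relative generators when the factors are adapted to the ramification filtration. Not every Galois group is such a product \cite[Appendix B]{N2}, and the table in \cite[Section 1]{N3} gives no formula for $I_H$ outside the pure case. Kuhlmann \cite{Ku} computes the ideals of defectless extensions and treats towers whose upper step has a valuation basis.

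We address three questions. The last one is \cite[Question 1.5]{N1}.

\begin{Que}\label{Qformula}
What replaces \eqref{oneterm} for a generator of arbitrary depth?
\end{Que}

\begin{Que}\label{Qchoice}
If $\E$ is immediate and $|H|>p$, can $\theta$ be chosen so that \eqref{oneterm} is an equality?
\end{Que}

\begin{Que}\label{Qram}
Is there always a generator $\theta$ such that $\Ram(\E)=\{I_{s-D_1(\theta,K)}\mid s\in S_\theta\}$?
\end{Que}

Our main result, Theorem \ref{main}, answers Question \ref{Qformula} with no further hypothesis. Let $1=m_0<\dots<m_r=[L:K]$ be the degrees in an Okutsu sequence of $\theta$, so that $r=\dep(\theta)$. There are positive integers $\kappa_\ell$ and values $\alpha_\ell\in\Gamma$, independent of $H$, such that
\begin{equation}\label{introformula}
I_H=\bigcup_{\ell=0}^{r-1}I_{s_\ell(H)-\alpha_\ell-\kappa_\ell D_{m_\ell}(\theta,K)}.
\end{equation}
Here $s_\ell(H)$ is the eventual value of $\beta_H(Q(\theta))$ as $Q$ runs through the key polynomials of degree $m_\ell$, and the term is omitted if there is no eventual value. The term $\ell=0$ is $I_{\beta_H(\theta)-D_1(\theta,K)}$, so the case $r=1$ is the formula for pure generators.

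It is known that $\#\Ram(\E)$ can be smaller or larger than the depth of $\E$ \cite{N1,DN}. Formula \eqref{introformula} shows what the depth does control. If $\cl(\E)$ is the number of isomorphism classes of $\VR_L$-modules in $\Ram(\E)$, then
\begin{equation}\label{introbound}
\cl(\E)\leq\dep(\E).
\end{equation}
By Theorem \ref{prescribed}, any three positive integers compatible with \eqref{introbound} and with $\cl(\E)\leq\#\Ram(\E)$ occur as these invariants. In particular, all $r$ terms of \eqref{introformula} can be needed. The same examples show that every pair of positive integers occurs as $(\#S_\theta,\dep(\theta))$. The pairs $(1,2)$ and $(2,1)$ were found in \cite{N1}.

One might still hope to avoid the higher terms by taking $K_H$ as base field and choosing $\theta$ well. Theorem \ref{nogenerator} rules this out for every $p$-group of order greater than $p$. Thus Questions \ref{Qchoice} and \ref{Qram} have negative answers. For Question \ref{Qram}, an extension with $\cl(\E)>1$, such as the example of defect $p$ in \cite{N2}, is already a counterexample. In our examples $\cl(\E)=1$, and even the single ideal $I_G$ is missed by every generator.

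The table collects the results. Those of Section \ref{secram} hold in any rank and characteristic. The examples have characteristic $p$ and value group $\Q$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{3.1cm}>{\raggedright\arraybackslash}p{6.2cm}>{\raggedright\arraybackslash}p{2.5cm}@{}}
\hline
Setting & Result & Reference\\
\hline
Any $\E$, $\theta$, $H$ & Formula \eqref{introformula} and bound \eqref{introbound}. & Theorem \ref{main}, Corollary \ref{classes}\\
Henselian base & The nonprincipal ideals form at most $\log_p\dfc(\E)$ classes, where $\dfc(\E)$ is the defect. & Corollary \ref{tower}\\
Any finite $p$-group & An immediate extension where \eqref{oneterm} is strict for all $\theta$ whenever $|H|>p$. & Theorem \ref{nogenerator}\\
Prescribed invariants & Bound \eqref{introbound} is optimal, and $\#S_\theta$ and $\dep(\theta)$ are independent. & Theorem \ref{prescribed}, Corollary \ref{pairs}\\
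Equal distance data & The values $s_\ell(H)$ are not determined by the distances of $\theta$. & Section \ref{secexample}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Notation and terminology}

For a valued field $F$ we write $\VR_F$, $\MI_F$, $vF$ and $Fv$ for its valuation ring, maximal ideal, value group and residue field. We put $I_\sigma=((\sigma b-b)/b\mid b\in L^*)$, so that $I_H=\bigcup_{\sigma\in H}I_\sigma$. If $vL\subseteq\R$ and $s\in\R$, we put $I_{>s}=\{c\in L\mid vc>s\}$. Two nonzero $\VR_L$-submodules of $L$ are isomorphic if and only if one is a multiple of the other by an element of $L^*$.

We use the following standard facts (see \cite{EP} and \cite[Section 2]{Ku}).
\begin{itemize}
\item A complete valued field of rank one is Henselian.
\item (Krasner's lemma.) Let $F$ be Henselian and let $\theta\notin F$ be separable over $F$. Let $\omega(\theta)$ be the largest value of $\theta-\theta'$ for a conjugate $\theta'\neq\theta$. If $b\in\overline F$ and $v(\theta-b)>\omega(\theta)$, then $F(\theta)\subseteq F(b)$.
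\item Let $F'/F$ be finite and unibranched, and let $b\in F'\setminus F$. Then $D_1(b,F)$ has a maximum if $F'/F$ is defectless, and has none if $F'/F$ is immediate. The defect is multiplicative in towers.
\item The ramification group $\{\sigma\in G\mid I_\sigma\subseteq\MI_L\}$ is a $p$-group if $Kv$ has characteristic $p>0$.
\end{itemize}

\subsection{Okutsu sequences and key polynomials}\label{seckey}

Let $(F,v)$ be any valued field, extend $v$ to $\overline F$, and take $\theta\in\overline F$ of degree $n>1$. For $\gamma\in v\overline F\cup\{\infty\}$ set
\[
B_\gamma=\{b\in\overline F\mid v(\theta-b)\geq\gamma\},\qquad
m(\gamma)=\min\{\deg_Fb\mid b\in B_\gamma\}.
\]
The function $m$ is nondecreasing. Its values $1=m_0<\dots<m_r=n$ are the degrees in any Okutsu sequence of $\theta$ \cite[Section 2.2]{N1}, and $r$ is the \textbf{depth} of $\theta$. The depth of a simple extension is the least depth of a generator.

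For a nonconstant $f\in F[X]$, let $\epsilon(f)$ be the largest value $v(\theta-b)$ with $f(b)=0$.

\begin{Def}
For $0\leq\ell<r$, a \textbf{key polynomial of level $\ell$} is a monic $Q\in F[X]$ of degree $m_\ell$ with $m(\epsilon(Q))=m_\ell$. We denote the set of these by $\KP_\ell$, and we put
\[
E_\ell=\{vQ(\theta)\mid Q\in\KP_\ell\}.
\]
A \textbf{tail} of $\KP_\ell$ is a subset $\{Q\mid\epsilon(Q)\geq\epsilon(Q')\}$ with $Q'\in\KP_\ell$.
\end{Def}

Key polynomials are irreducible, and of any two tails one contains the other. Moreover,
\begin{equation}\label{complete}
0<\deg f<m_{\ell+1}\ \Longrightarrow\ \epsilon(f)\leq\epsilon(Q)\ \text{ for some }Q\in\KP_\ell.
\end{equation}
Indeed, $m(\epsilon(f))\leq m_\ell$, so there is $\gamma\geq\epsilon(f)$ with $m(\gamma)=m_\ell$. Take for $Q$ the minimal polynomial of an element of $B_\gamma$ of degree $m_\ell$. In particular, $\epsilon(\KP_\ell)$ is a cofinal subset of $D_{m_\ell}(\theta,F)$.

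For $\gamma\in v\overline F$ and $f=\sum_jc_j(X-\theta)^j=c\prod_i(X-b_i)\neq0$, the Gauss valuation of the ball $B_\gamma$ is
\[
\mu_\gamma(f)=\min_j\{vc_j+j\gamma\}=vc+\sum_i\min\{\gamma,v(\theta-b_i)\}.
\]
The largest $j$ attaining the first minimum is the number $\kappa_\gamma(f)$ of roots of $f$ in $B_\gamma$, counted with multiplicity. For $a\in B_\gamma$ we have $vf(a)\geq\mu_\gamma(f)$, with equality if $\kappa_\gamma(f)=0$. Also, $\mu_\gamma(f)=vf(\theta)$ if $\epsilon(f)\leq\gamma$.

The next lemma belongs to the standard theory of minimal pairs and key polynomials; see \cite{APZ,NS} and, for (iv), the references in \cite[Section 2.3]{N2}. We include a proof.

\begin{Lema}\label{keylemma}
Let $0\leq\ell<r$.
\begin{enumerate}
\item[(i)] Let $0\neq f\in F[X]$ have degree less than $m_{\ell+1}$. For every $Q$ in some tail of $\KP_\ell$, the expansion $f=\sum_if_iQ^i$ with $\deg f_i<m_\ell$ satisfies
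\[
v\bigl(f_i(\theta)Q(\theta)^i\bigr)\geq vf(\theta)\quad\text{for all }i.
\]
\item[(ii)] If $Q,Q'\in\KP_\ell$ and $\epsilon(Q)\leq\epsilon(Q')$, then $vQ(\theta)\leq vQ'(\theta)$.
\item[(iii)] There are an integer $\kappa_\ell\geq1$ and $\alpha_\ell\in v\overline F$ such that $vQ(\theta)=\alpha_\ell+\kappa_\ell\epsilon(Q)$ on some tail of $\KP_\ell$.
\item[(iv)] If $F$ is Henselian, then $m_\ell$ divides $n$.
\end{enumerate}
\end{Lema}

\begin{proof}
Take $Q\in\KP_\ell$, put $\gamma=\epsilon(Q)$, and let $a\in B_\gamma$ be a root of $Q$. We first show that every $f=\sum f_iQ^i\in F[X]$, with $\deg f_i<m_\ell$, satisfies
\begin{equation}\label{expansion}
v\bigl(f_i(\theta)Q(\theta)^i\bigr)=\mu_\gamma(f_iQ^i)\geq\mu_\gamma(f)\quad\text{for all }i.
\end{equation}
A nonzero $f_i$ has no root in $B_\gamma$, so $\mu_\gamma(f_i)=vf_i(a)=vf_i(\theta)$. Since $\mu_\gamma(Q)=vQ(\theta)$, the equality follows. Next, $\mu_\gamma(f_0)=vf_0(a)=vf(a)\geq\mu_\gamma(f)$. Hence $f-f_0=Qf^*$ satisfies $\mu_\gamma(Qf^*)\geq\mu_\gamma(f)$, and induction on the degree, applied to $f^*$, proves \eqref{expansion}.

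Part (i) follows from \eqref{complete} and \eqref{expansion}. For (ii), apply \eqref{expansion} to the $Q'$-expansion $Q=Q'+(Q-Q')$.

For (iii), choose $Q'\in\KP_\ell$ for which $\kappa=\kappa_{\epsilon(Q')}(Q')\geq1$ is minimal, and put $\gamma=\epsilon(Q')$. Let $Q=Q'+g\in\KP_\ell$, with $g\neq0$, have a root $a\in B_\gamma$. Then
\[
\mu_\gamma(g)=vg(a)=vQ'(a)\geq\mu_\gamma(Q'),\qquad \kappa_\gamma(g)=0.
\]
Comparing Taylor coefficients gives $\mu_\gamma(Q)=\mu_\gamma(Q')$ and $\kappa_\gamma(Q)=\kappa$. By minimality, $\kappa\leq\kappa_{\epsilon(Q)}(Q)\leq\kappa_\gamma(Q)$. So all $\kappa$ roots $b$ of $Q$ in $B_\gamma$ satisfy $v(\theta-b)=\epsilon(Q)$. Therefore $vQ(\theta)=\mu_\gamma(Q')+\kappa(\epsilon(Q)-\gamma)$.

For (iv), let $f$ be the minimal polynomial of $\theta$, take $Q\in\KP_\ell$ and put $\gamma=\epsilon(Q)$. The automorphisms of $\overline F/F$ preserve $v$, so they permute the closed balls of radius $\gamma$. If $B_\gamma$ has $N$ conjugates, the irreducibility of $f$ and $Q$ gives $n=N\kappa_\gamma(f)$ and $m_\ell=N\kappa_\gamma(Q)$. Let $i$ be the largest index with equality in \eqref{expansion}. Since $\kappa_\gamma(f_jQ^j)=j\kappa_\gamma(Q)$ whenever $f_j\neq0$, we get $\kappa_\gamma(f)=i\kappa_\gamma(Q)$. Thus $n=im_\ell$.
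\end{proof}

\section{The defect case}

In this section $p$ is any prime, and $k$ is an algebraic closure of $\F_p(t)$ with an extension of the $t$-adic valuation. Thus $k$ is countable, $vk=\Q$ and $kv=\overline{\F_p}$. We fix a compatible system of powers $t^q$, $q\in\Q$. We will construct an immediate extension $L$ of $k$ with an action of a finite group $G$, and take $K=L^G$.

\subsection{Chains of polydiscs}\label{secchains}

The construction is a version in several variables of Kaplansky's pseudo-convergent sequences of transcendental type \cite{Kap}.

Let $x=(x_1,\dots,x_d)$ be indeterminates, and put $L_0=k(x)$ and $\partial_j=\partial/\partial x_j$. A \textbf{frame} is a $d$-tuple $z$ of polynomials of degree one with $k[z]=k[x]$. Let $w_z(f)$ be the least value of a coefficient of $f\in k[z]$. We call $f$ \textbf{$z$-stable} if $f=c(1+g)$ with $c\in k^*$ and $g\in\MI_k[z]$. We write $z\prec z'$ if
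\[
z=a+Mz',\qquad a\in(\VR_k^*)^d,\quad M\text{ a matrix over }\MI_k.
\]
In this case $\VR_k[z]\subseteq\VR_k[z']$, so a $z$-stable polynomial is $z'$-stable with the same $c$.

\begin{Obs}\label{generic}
Given $z$ and finitely many nonzero polynomials $f$, we can choose $a\in(\VR_k^*)^d$ so that, for every $z'$ and $M$ as above, each $f$ is $z'$-stable with $w_{z'}(f)=w_z(f)$. To see this, normalize $w_z(f)=0$ and take the residue of $a$ outside the zero sets of the reductions of the $f$.
\end{Obs}

\begin{Def}
A \textbf{chain with bound $\eta\in\R$} is a sequence of frames $x=z^{(1)}\prec z^{(2)}\prec\cdots$ such that every nonzero polynomial is $z^{(\nu)}$-stable for some $\nu$, and $v(\partial_jz_i^{(\nu)})\geq-\eta$ for all $i,j,\nu$.
\end{Def}

Fix a chain and write $w_\nu=w_{z^{(\nu)}}$. For each polynomial $f$, the sequence $w_\nu(f)$ is nondecreasing and eventually constant. Its final value defines a valuation $v$ on $L_0$, and $vz_i^{(\nu)}=0$ for all $i,\nu$. Every $b\in L_0^*$ can be written as
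\begin{equation}\label{normalform}
b=cf/g,\qquad c\in k^*,\quad f,g\in1+\MI_k[z^{(\nu)}],
\end{equation}
for some $\nu$. Hence $L_0/k$ is immediate, and so is $L/k$, where $L$ is the completion of $L_0$.

For an additive map $U\colon L\to L$ put
\[
\ord U=\inf\{v(Ub)-vb\mid b\in L^*\}.
\]
Then $\ord(\lambda U)=v\lambda+\ord U$ for $\lambda\in L^*$, and $\ord$ satisfies the ultrametric inequality. For continuous $U$ the infimum may be taken over $L_0^*$. Let $\Der=\bigoplus_jL\partial_j$, and for $\delta\in\Der$ put
\[
N_\nu(\delta)=\min_iv\bigl(\delta z_i^{(\nu)}\bigr).
\]
If $\delta\neq0$, this sequence is strictly decreasing and bounded below by $N_1(\delta)-\eta$.

An affine $k$-automorphism $\sigma$ of $k[x]$ is \textbf{admissible} if $\sigma z_i^{(\nu)}-z_i^{(\nu)}\in\VR_k[z^{(\nu)}]$ for all $i,\nu$. We attach to it the derivation $\delta_\sigma=\sum_j(\sigma x_j-x_j)\partial_j$, which agrees with $\sigma-1$ on polynomials of degree at most one.

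\begin{Lema}\label{operators}
\begin{enumerate}
\item[(i)] Every $\delta\in\Der$ extends continuously to $L$, and $\ord\delta=\inf_\nu N_\nu(\delta)$.
\item[(ii)] Every admissible $\sigma\neq1$ preserves $v$ and extends to $L$. Moreover,
\[
I_\sigma=I_{>\ord\delta_\sigma}\qquad\text{and}\qquad
\ord(\sigma-1-\delta_\sigma)\geq2\ord\delta_\sigma\geq0.
\]
\end{enumerate}
\end{Lema}

\begin{proof}
(i) For $b$ as in \eqref{normalform}, the chain rule shows that $\delta b/b=\delta f/f-\delta g/g$ has value at least $N_\nu(\delta)$. This value is attained by one of the units $z_i^{(\nu)}$.

(ii) Since $\sigma$ maps $1+\MI_k[z^{(\nu)}]$ into itself, it preserves $v$. Put $T=\sigma-1$, $\delta=\delta_\sigma$ and $N=N_\nu(\delta)\geq0$. For $f\in\VR_k[z^{(\nu)}]$, Taylor's formula gives $v(Tf)\geq N$ and $v((T-\delta)f)\geq2N$. The same bounds hold for $h=f/g$, with $f,g$ as in \eqref{normalform}, because
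\begin{align*}
\sigma g\cdot Th&=Tf-h\,Tg,\\
g\,(T-\delta)h&=(T-\delta)f-h\,(T-\delta)g-Th\cdot Tg.
\end{align*}
This proves the estimate for $\ord(T-\delta)$. It also shows that $v(Tb)-vb>\ord\delta$ for all $b\in L_0^*$. The latter inequality passes to $b\in L^*$ on choosing $b_0\in L_0$ with $v(b-b_0)>vb+\ord\delta$. Finally, the elements $b=z_i^{(\nu)}$ realize all the values $N_\nu(\delta)$. Hence $I_\sigma=I_{>\ord\delta}$.
\end{proof}

Let $G$ be a finite group of admissible automorphisms and put $K=L^G$. This field is closed in $L$, hence complete and Henselian, and it contains $k$. So $(L/K,v)$ is an immediate Galois extension with group $G$. For each subgroup $H$, the field $L_0^H$ is dense in $K_H$, since $L$ has degree at most $|H|$ over the closure of $L_0^H$.

\subsection{Counterexamples for Questions \ref{Qchoice} and \ref{Qram}}

We first build a chain for which $\Der$ contains no pair of orthogonal vectors. Normed spaces of this kind are familiar over fields that are not spherically complete \cite{vR}.

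\begin{Lema}\label{twisted}
For $d\geq2$ there is a chain with bound $1/3$ with the following property. For all nonzero $\delta,\delta'\in\Der$ we have $\ord\delta\in\Q$, and there is $\lambda\in L^*$ such that $\ord(\delta-\lambda\delta')>\ord\delta$.
\end{Lema}

\begin{proof}
Choose positive rationals $q_\nu$ with sum $1/6$, and put $\eta_\nu=2\sum_{\mu\geq\nu}q_\mu\in\Q$. Enumerate the nonzero polynomials as $f_1,f_2,\dots$, and the nonzero elements of $\bigoplus_jk[x]\partial_j$ as $\delta_1,\delta_2,\dots$. Given $z=z^{(\nu)}$, define
\begin{equation}\label{twist}
\begin{aligned}
z_i^{(\nu+1)}&=t^{-q_\nu}(z_i-a_i)\qquad(i<d),\\
z_d^{(\nu+1)}&=t^{-2q_\nu}\Bigl(z_d-a_d-\sum_{i<d}b_i(z_i-a_i)\Bigr),
\end{aligned}
\end{equation}
where $b_i$ and $a$ are chosen as follows. Put $h_i=\delta_\nu z_i$ and $w=\min_iw_\nu(h_i)$. Choose $b_i\in\{0,1\}$ so that $h=h_d-\sum_{i<d}b_ih_i$ has $w_\nu(h)=w$. For this, take all $b_i=0$ if $w_\nu(h_d)=w$, and one suitable $b_i=1$ otherwise. Then choose $a$ by Remark \ref{generic} for $f_\nu$ and $h$.

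We have $z^{(\nu)}\prec z^{(\nu+1)}$, and \eqref{twist} shows that we obtain a chain with bound $\eta_1=1/3$. It also gives $N_{\nu+1}(\delta)\geq N_\nu(\delta)-2q_\nu$, so that
\begin{equation}\label{lowerord}
\ord\delta\geq N_\nu(\delta)-\eta_\nu\qquad\text{for all }\delta\in\Der.
\end{equation}

Call $\delta$ \emph{vertical at $\nu$} if $v(\delta z_d^{(\nu)})<v(\delta z_i^{(\nu)})$ for all $i<d$. By \eqref{twist}, such a $\delta$ is also vertical at $\nu+1$, and $N_{\nu+1}(\delta)=N_\nu(\delta)-2q_\nu$. So equality holds in \eqref{lowerord}, and $\ord\delta\in\Q$.

We claim that every nonzero $\delta\in\Der$ is eventually vertical. At step $\nu$ we arranged that $vh=w\leq vh_i$ for all $i$, so $\delta_\nu$ is vertical at $\nu+1$. Clearing denominators proves the claim for derivations with coefficients in $L_0$. For a general $\delta$, choose such a derivation $\tilde\delta$ with $\ord(\delta-\tilde\delta)>N_1(\tilde\delta)$. Then $N_\nu(\delta-\tilde\delta)>N_\nu(\tilde\delta)$ for all $\nu$, so $\delta$ is vertical whenever $\tilde\delta$ is.

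Now take $\nu$ at which both $\delta$ and $\delta'$ are vertical, and put $\lambda=\delta z_d^{(\nu)}/\delta'z_d^{(\nu)}$. Then $N_\nu(\delta-\lambda\delta')>N_\nu(\delta)$, and \eqref{lowerord} gives
\[
\ord(\delta-\lambda\delta')>N_\nu(\delta)-\eta_\nu=\ord\delta.\qedhere
\]
\end{proof}

\begin{Teo}\label{nogenerator}
Let $G$ be a nontrivial finite $p$-group. There is an immediate Galois extension $(L/K,v)$ of complete valued fields of characteristic $p$ and value group $\Q$, with group $G$, such that
\[
I_{\beta_H(b)-D_1(b,K_H)}\subsetneq I_H
\]
for every subgroup $H$ with $|H|>p$ and every $b\in L\setminus K_H$. Moreover, every member of $\Ram(L/K,v)$ is isomorphic to $\MI_L$.
\end{Teo}

\begin{proof}
Let $L$ come from Lemma \ref{twisted} with $d=|G|$.

\emph{The action.} We use the filtration of $\F_p[G]$ by the powers of its augmentation ideal $\mathfrak a$, which is nilpotent \cite{Jen}. Choose a basis $e_1=1,e_2,\dots,e_d$ of $\F_p[G]$ and integers $j_i\geq0$ such that $\mathfrak a^j$ is spanned by the $e_i$ with $j_i\geq j$. Then
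\[
\Lambda=\bigoplus_i\VR_L\,t^{-j_i}e_i
\]
is a subring of $L[G]$. For $Y\in L[G]$, let $v_\Lambda(Y)$ be the least value of a coordinate of $Y$ in the basis $(t^{-j_i}e_i)$. The element $\Xi=\sum_ix_it^{-j_i}e_i$ is a unit of $\Lambda$, since it is the sum of $x_1\in\VR_L^*$ and a nilpotent element of $\Lambda$. Hence $v_\Lambda(\Xi Y)=v_\Lambda(Y)$ for all $Y$.

For $\sigma\in G$, let $\sigma x_1,\dots,\sigma x_d$ be the coordinates of $\Xi\sigma$. This defines a faithful linear action of $G$ on $k[x]$. The differences $\sigma x_i-x_i$ are the coordinates of $\Xi(\sigma-1)$, and they lie in $t\VR_k[x]$ because $\sigma-1\in\mathfrak a$. As the chain has bound $1/3$, the action is admissible. Put $K=L^G$. The last assertion of the theorem follows from Lemma \ref{operators}, since $\ord\delta_\sigma\in\Q$ for $\sigma\neq1$.

For $\sigma\neq1$, let $j(\sigma)\geq1$ be the largest $j$ with $\sigma-1\in\mathfrak a^j$. Then $N_1(\delta_\sigma)=v_\Lambda(\sigma-1)=j(\sigma)$, and Lemma \ref{operators} gives
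\begin{equation}\label{error}
\ord(\sigma-1-\delta_\sigma)\geq2\bigl(j(\sigma)-\tfrac13\bigr)\geq j(\sigma)+\tfrac13.
\end{equation}

\emph{A second automorphism.} Let $|H|>p$ and $b\in L\setminus K_H$. Choose $\sigma\in H$ with $v(\sigma b-b)=\beta_H(b)$. We claim that there is $\tau\in H\setminus\{1\}$ such that $\sigma-1$ and $\tau-1$ have $\F_p$-linearly independent leading forms in $\bigoplus_j\mathfrak a^j/\mathfrak a^{j+1}$. This is clear if the function $j$ is not constant on $H\setminus\{1\}$. If it is constant, then $\tau\mapsto\tau-1$ induces an injective homomorphism $H\to\mathfrak a^{j(\sigma)}/\mathfrak a^{j(\sigma)+1}$. Its image has more than $p$ elements, and the claim follows again.

Thus $t^{-j(\sigma)}(\sigma-1)$ and $t^{-j(\tau)}(\tau-1)$ are linearly independent modulo $\MI_L\Lambda$. For $\lambda_1,\lambda_2\in L$, not both zero, consider the operators
\[
U=\lambda_1(\sigma-1)+\lambda_2(\tau-1),\qquad \delta=\lambda_1\delta_\sigma+\lambda_2\delta_\tau.
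\]
The independence gives
\begin{align*}
N_1(\delta)&=v_\Lambda\bigl(\Xi(\lambda_1(\sigma-1)+\lambda_2(\tau-1))\bigr)\\
&=\min\{v\lambda_1+j(\sigma),\,v\lambda_2+j(\tau)\}.
\end{align*}
So $\delta\neq0$, and \eqref{error} yields
\begin{equation}\label{Uclose}
\ord(U-\delta)\geq N_1(\delta)+\tfrac13>\ord\delta.
\end{equation}

\emph{Conclusion.} Choose $(\lambda_1,\lambda_2)\neq(0,0)$ so that $Ub=0$. By Lemma \ref{twisted}, we may rescale this pair so that $\ord(\delta_\sigma-\delta)>\ord\delta_\sigma$. Then $\ord\delta=\ord\delta_\sigma$. In the decomposition
\[
\sigma-1-U=(\sigma-1-\delta_\sigma)+(\delta_\sigma-\delta)+(\delta-U),
\]
each summand has order greater than $\ord\delta_\sigma$, by \eqref{error} and \eqref{Uclose}. Hence $\xi=\ord(\sigma-1-U)>\ord\delta_\sigma$.

For every $c\in K_H$ we have $U(b-c)=0$, so $\sigma b-b=(\sigma-1-U)(b-c)$. It follows that $\beta_H(b)-v(b-c)\geq\xi$. Since $\xi$ does not depend on $c$ and $vL=\Q$, we obtain
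\[
I_{\beta_H(b)-D_1(b,K_H)}\subsetneq I_{>\ord\delta_\sigma}=I_\sigma\subseteq I_H.\qedhere
\]
\end{proof}

Take $H=G$ of order greater than $p$. For any generator $\theta$, the largest of the ideals $I_{s-D_1(\theta,K)}$, $s\in S_\theta$, is strictly smaller than $I_G$. This answers Questions \ref{Qchoice} and \ref{Qram}.

\subsection{Prescribed ideals and prescribed depth}\label{secprescribed}

Given positive reals $\rho_1,\dots,\rho_d$, write each $\rho_i$ as a sum $\sum_\nu q_{i,\nu}$ of positive rationals. Set $z_i^{(\nu+1)}=t^{-q_{i,\nu}}(z_i^{(\nu)}-a_i)$, choosing $a$ by Remark \ref{generic} for the $\nu$-th nonzero polynomial. We call the result a \textbf{diagonal chain}. It satisfies
\[
z_i^{(\nu)}=t^{-\gamma_{i,\nu}}(x_i-c_{i,\nu}),\qquad c_{i,\nu}\in k,\qquad v(x_i-c_{i,\nu})=\gamma_{i,\nu}\nearrow\rho_i.
\]
By Lemma \ref{operators},
\begin{equation}\label{diagord}
\ord\Bigl(\sum_i\lambda_i\partial_i\Bigr)=\min_i\{v\lambda_i-\rho_i\}.
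\end{equation}
The translation $\sigma_u\colon x\mapsto x+u$, for $u\in k^d$, is admissible if $vu_i\geq\rho_i$ for all $i$. Its derivation is $\sum_iu_i\partial_i$.

\begin{Teo}\label{prescribed}
Let $\Sigma$ be a nonempty finite set of positive reals, and let $d$ be an integer at least equal to the number of classes of $\Sigma$ modulo $\Q$. There is an immediate Galois extension $\E$ of complete valued fields of characteristic $p$ and value group $\Q$ such that
\[
\Ram(\E)=\{I_{>s}\mid s\in\Sigma\}\qquad\text{and}\qquad\dep(\E)=d.
\]
\end{Teo}

The ideals $I_{>s}$ are distinct, and $I_{>s}\simeq I_{>s'}$ if and only if $s-s'\in\Q$. Hence the triple $(\cl(\E),\#\Ram(\E),\dep(\E))$ can be any triple of positive integers whose first entry does not exceed the other two.

\begin{proof}
Write $\Sigma=\Sigma_1\cup\dots\cup\Sigma_d$, where the $\Sigma_i$ are nonempty, not necessarily disjoint, and each lies in one class modulo $\Q$. Choose $\rho_i>0$ with $\rho_i+\Sigma_i\subseteq\Q$, and take a diagonal chain for these $\rho_i$. Let $G_i\subset k$ be the $\F_p$-span of the elements $t^{\rho_i+s}$, $s\in\Sigma_i$. Let $G=G_1\times\dots\times G_d$ act by translations, and put $K=L^G$. Lemma \ref{operators} and \eqref{diagord} give the stated set $\Ram(\E)$.

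\emph{Every generator has depth at least $d$.} Put $s_*=\min\Sigma>0$. For $c\in K^*$ and $0\neq u\in G_i$, the translation of $x_i$ by $u$ fixes $c$. So Lemma \ref{operators}(ii) gives $v(u\partial_ic)-vc\geq2(vu-\rho_i)$. Hence $v(\partial_ic)-vc\geq s_*-\rho_i$, and by \eqref{diagord},
\begin{equation}\label{smallonK}
v(\delta c)-vc\geq\ord\delta+s_*\qquad(\delta\in\Der,\ c\in K^*).
\end{equation}

Suppose that a generator $\theta$ has depth $r<d$. By Krasner's lemma, $E_\ell$ is bounded above by $m_\ell\,\omega(\theta)$. Put $\xi=s_*/d$ and choose $Q_\ell\in\KP_\ell$ with $vQ_\ell(\theta)\geq\sup E_\ell-\xi$. Since $r<d$, there is a nonzero $\delta\in\Der$ that kills the $r$ elements $Q_\ell(\theta)$. Let $V_\ell=\{f(\theta)\mid f\in K[X],\ \deg f<m_\ell\}$ and
\[
o_\ell=\inf\{v(\delta b)-vb\mid 0\neq b\in V_\ell\}\qquad(0\leq\ell\leq r).
\]
Take $Q\in\KP_\ell$ with $\epsilon(Q)\geq\epsilon(Q_\ell)$. The element $y=Q(\theta)-Q_\ell(\theta)$ lies in $V_\ell$. By Lemma \ref{keylemma}(ii), it satisfies $vy\geq vQ_\ell(\theta)\geq vQ(\theta)-\xi$. Since $\delta(Q(\theta))=\delta y$, we get
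\[
v\bigl(\delta(Q(\theta))\bigr)-vQ(\theta)\geq o_\ell-\xi.
\]
Lemma \ref{keylemma}(i) and the Leibniz rule now give $o_{\ell+1}\geq o_\ell-\xi$. As $V_0=K$ and $V_r=L$, inequality \eqref{smallonK} leads to the contradiction
\[
\ord\delta=o_r\geq\ord\delta+s_*-r\xi>\ord\delta.
\]

\emph{Approximations to $x_i$.} Put $F=L^{G_i}$ and $N=|G_i|$, so that $x_i$ has degree $N$ over $F$. We claim that
\begin{equation}\label{purity}
b\in\overline K,\quad v(x_i-b)\geq\rho_i\quad\Longrightarrow\quad\deg_Fb\geq N.
\end{equation}
Otherwise some nonzero $f\in F[X]$ of degree less than $N$ has a root $b$ with $v(x_i-b)\geq\rho_i$. By continuity of roots and the density of $L_0^{G_i}$ in $F$, we may assume that $f\in L_0^{G_i}[X]$. Multiplying by the $G_i$-norm of a common denominator, we may also assume that its coefficients lie in $k[x]$.

Then $f(x_i)$ is a nonzero polynomial, so $f(x_i)=c(1+g)$ with $c\in k^*$ and $g\in\MI_k[z]$, where $z=z^{(\nu)}$ for some $\nu$. The element $y=\prod_{\sigma\in G_i}\sigma z_i\in F$ is a monic polynomial of degree $N$ in $z_i$ over $\VR_k$. Repeated division by $y$ gives $g=\sum_{e<N}g_ez_i^e$, where $g_e$ is a polynomial over $\MI_k$ in $y$ and the $z_j$, $j\neq i$. In particular $g_e\in\MI_F$. Since $x_i$ has degree $N$ over $F$,
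\[
f(X)=c\Bigl(1+\sum_{e<N}g_e\bigl(t^{-\gamma_{i,\nu}}(X-c_{i,\nu})\bigr)^e\Bigr).
\]
This polynomial has no root $b$ with $v(b-c_{i,\nu})\geq\gamma_{i,\nu}$. The contradiction proves \eqref{purity}.

\emph{A generator of depth $d$.} Let $C$ be an integer exceeding the values of all nonzero elements of all the $G_i$. For $0\leq i\leq d$ put
\[
\theta_i=\sum_{j\leq i}t^{jC}x_j,\qquad K_i=K(x_1,\dots,x_i),\qquad n_i=[K_i:K]=\prod_{j\leq i}|G_j|,
\]
and let $\theta=\theta_d$. If the first nonzero coordinate of $u\in G$ is $u_j$, with $j\leq i$, then
\begin{equation}\label{conjdist}
v(\sigma_u\theta_i-\theta_i)=jC+vu_j<(j+1)C.
\end{equation}
Hence $K_i=K(\theta_i)$, and $\omega(\theta_i)<(i+1)C$ for $i\geq1$.

Put $\pi_i=iC+\rho_i<(i+1)C$ for $1\leq i\leq d$. The elements $\theta_{i-1}+t^{iC}c_{i,\nu}\in K_{i-1}$ show that $m(\gamma)\leq n_{i-1}$ for $\gamma<\pi_i$. Conversely, suppose that $v(\theta-b)\geq\pi_i$. Then $v(\theta_{i-1}-b)\geq iC$, so $K_{i-1}\subseteq K(b)$ by Krasner's lemma. The element $b'=t^{-iC}(b-\theta_{i-1})$ of $K(b)$ satisfies $v(x_i-b')\geq\rho_i$. Since $K_{i-1}\subseteq L^{G_i}$, \eqref{purity} gives $[K(b):K_{i-1}]\geq|G_i|$. Thus $m(\gamma)\geq n_i$ for $\gamma\geq\pi_i$.

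So the values of $m$ are exactly $n_0,\dots,n_d$, and $\dep(\theta)=d$.
\end{proof}

\begin{Cor}\label{pairs}
For all positive integers $s$ and $d$, there is a generator $\theta$ of an immediate Galois extension of Henselian fields with $\#S_\theta=s$ and $\dep(\theta)=d$.
\end{Cor}

\begin{proof}
If $s\geq d$, run the construction above with sets $\Sigma_i\subset\Q$ such that $\sum_i\#\Sigma_i=s$. By \eqref{conjdist}, the generator found there has $\#S_\theta=s$.

If $s<d$, take $\Sigma_i=\{1\}$ and $\rho_i=1$ for all $i$, so that $G_i=\F_pt^2$. Choose $\zeta_1,\dots,\zeta_d\in\overline{\F_p}\subset k$ linearly independent over $\F_p$, and put $\theta=\sum_i\zeta_it^{\min\{i,s\}}x_i$. Then $\theta$ is a generator with $S_\theta=\{3,\dots,s+2\}$. Its depth is at least $d$ by the proof of the theorem. It is at most $d$ because every $m_\ell$ divides $p^d$, by Lemma \ref{keylemma}(iv).
\end{proof}

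\section{Ramification ideals}\label{secram}

We return to an arbitrary $\E=(L/K,v)$ as in the introduction, and fix a nontrivial subgroup $H$ of $G$.

\subsection{The general formula}

For $b\in L^*$ put $\lambda_H(b)=\beta_H(b)-vb\geq0$. For a nonzero additive subgroup $V$ of $L$, let $J_H(V)=I_S$ with $S=\{\lambda_H(b)\mid0\neq b\in V\}$. Thus $J_H(L)=I_H$ and $J_H(K)=\{0\}$.

The function $\beta_H$ satisfies the ultrametric inequality, and $\beta_H(-b)=\beta_H(b)$. We also have $\sigma(bb')-bb'=\sigma b\,(\sigma b'-b')+b'(\sigma b-b)$ and $v(\sigma b)=vb$. For nonzero elements, this gives two rules of the kind used for defectless extensions in \cite[Section 3.1]{Ku}:
\begin{gather}
\lambda_H(bb')\geq\min\{\lambda_H(b),\lambda_H(b')\},\label{prodrule}\\
b=\textstyle\sum_ib_i,\ \ vb_i\geq vb\text{ for all }i\ \Longrightarrow\ \lambda_H(b)\geq\min_i\lambda_H(b_i).\label{sumrule}
\end{gather}

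Let $F$ be an intermediate field, not necessarily stable under $H$, and let $\theta\in L\setminus F$. We use the notation of Section \ref{seckey} for $\theta$ over $F$.

\begin{Def}
If $Q\mapsto\beta_H(Q(\theta))$ is constant on some tail of $\KP_\ell$, we denote this constant by $s_\ell(H)$. Otherwise we set $s_\ell(H)=\infty$. When $s_\ell(H)=\infty$, the ideal $I_{s_\ell(H)-E_\ell}$ is zero.
\end{Def}

\begin{Prop}\label{step}
We have
\[
J_H(F(\theta))=J_H(F)\cup\bigcup_{\ell=0}^{r-1}I_{s_\ell(H)-E_\ell}.
\]
\end{Prop}

\begin{proof}
Let $V_\ell=\{f(\theta)\mid f\in F[X],\ \deg f<m_\ell\}$, so that $V_0=F$ and $V_r=F(\theta)$. It suffices to show that $J_H(V_{\ell+1})$ equals
\[
J=J_H(V_\ell)\cup I_{s_\ell(H)-E_\ell}.
\]
This union is an $\VR_L$-module, because the submodules of $L$ are totally ordered. Write $vJ$ for the set of values of its elements, including $\infty$.

If $s_\ell(H)<\infty$, then $\lambda_H(Q(\theta))=s_\ell(H)-vQ(\theta)$ for all $Q$ in some tail. By Lemma \ref{keylemma}(ii), the values $vQ(\theta)$ on this tail are cofinal in $E_\ell$. Since $Q(\theta)\in V_{\ell+1}$, we obtain $J\subseteq J_H(V_{\ell+1})$. This inclusion is clear if $s_\ell(H)=\infty$.

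For the converse, we claim that every tail of $\KP_\ell$ contains some $Q$ with
\begin{equation}\label{goodQ}
\lambda_H(Q(\theta))\in vJ.
\end{equation}
If $\beta_H(Q(\theta))$ is constant on some tail, any $Q$ in both tails will do. Otherwise the given tail contains $Q$ and $Q'$ with $\beta_H(Q(\theta))\neq\beta_H(Q'(\theta))$. Label them so that $vQ(\theta)\leq vQ'(\theta)$. Both are monic of degree $m_\ell$, so $y=Q(\theta)-Q'(\theta)$ is a nonzero element of $V_\ell$. We have $vy\geq vQ(\theta)$ and
\[
\beta_H(y)=\min\{\beta_H(Q(\theta)),\beta_H(Q'(\theta))\}\leq\beta_H(Q(\theta)).
\]
Hence $\lambda_H(Q(\theta))\geq\lambda_H(y)$, which proves the claim.

Now let $b=f(\theta)$ be a nonzero element of $V_{\ell+1}$, with $\deg f<m_{\ell+1}$. Choose $Q$ satisfying \eqref{goodQ} in the tail given by Lemma \ref{keylemma}(i). Then $b=\sum_ib_iQ(\theta)^i$, where $b_i\in V_\ell$ and every term has value at least $vb$. By \eqref{prodrule} and \eqref{sumrule},
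\[
\lambda_H(b)\geq\min\bigl(\{\lambda_H(Q(\theta))\}\cup\{\lambda_H(b_i)\mid b_i\neq0\}\bigr)\in vJ.
\]
Thus $J_H(V_{\ell+1})\subseteq J$.
\end{proof}

\begin{Teo}\label{main}
Let $(L/K,v)$ be a finite Galois extension whose valuation is invariant under the Galois group, and let $\theta$ be a generator of depth $r\geq1$. For every nontrivial subgroup $H$,
\[
I_H=\bigcup_{\ell=0}^{r-1}I_{s_\ell(H)-E_\ell}
=\bigcup_{\ell=0}^{r-1}I_{s_\ell(H)-\alpha_\ell-\kappa_\ell D_{m_\ell}(\theta,K)},
\]
where $\alpha_\ell$ and $\kappa_\ell$ are given by Lemma \ref{keylemma}(iii). The term $\ell=0$ is $I_{\beta_H(\theta)-D_1(\theta,K)}$.
\end{Teo}

\begin{proof}
The first equality is Proposition \ref{step} with $F=K$. By Lemma \ref{keylemma}(ii) and (iii), and since $\epsilon(\KP_\ell)$ is cofinal in $D_{m_\ell}(\theta,K)$, the sets $E_\ell$ and $\alpha_\ell+\kappa_\ell D_{m_\ell}(\theta,K)$ have a common cofinal subset. This gives the second equality. Finally, $\KP_0=\{X-c\mid c\in K\}$, so $E_0=D_1(\theta,K)$ and $s_0(H)=\beta_H(\theta)$.
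\end{proof}

\begin{Obs}
Apply the theorem to $L/K_H$. The term $\ell=0$ is then the left side of \eqref{oneterm}. So equality holds in \eqref{oneterm} exactly when this term contains all the others. Under the hypotheses for equality in \cite[Theorem 4.4]{N1}, the element $\theta$ has depth one over $K_H$ by \cite[Corollary 2.4]{N1}, and there are no other terms.
\end{Obs}

\begin{Cor}\label{classes}
For every generator $\theta$, each member of $\Ram(\E)$ is isomorphic to one of the modules $I_{-E_0},\dots,I_{-E_{r-1}}$. Consequently $\cl(\E)\leq\dep(\E)$.
\end{Cor}

\begin{proof}
The terms in Theorem \ref{main} are totally ordered and $I_H\neq\{0\}$. So $I_H$ equals one of them, with $s_\ell(H)\in vL$. If $c\in L$ has value $s_\ell(H)$, then $I_H=c\,I_{-E_\ell}$. For the inequality, take $\theta$ of least depth.
\end{proof}

\subsection{Towers of extensions of degree $p$}

Proposition \ref{step} applies to each step of a tower, whether or not that step has a valuation basis. This gives a description that needs no generator of $L/K$.

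Assume that $K$ is Henselian of residue characteristic $p>0$, and let $K_0$ be the fixed field of the ramification group. Choose any tower $K_0\subset K_1\subset\dots\subset K_h=L$ of Galois extensions of degree $p$. Let $\mathcal I_i\subseteq\VR_{K_i}$ be the ramification ideal of $K_i/K_{i-1}$.

\begin{Cor}\label{tower}
Every member of $\Ram(\E)$ other than $\VR_L$ is isomorphic to $\mathcal I_i\VR_L$ for some $i$. The nonprincipal members fall into at most $\log_p\dfc(\E)$ isomorphism classes.
\end{Cor}

\begin{proof}
If $I_H\neq\VR_L$, then $H$ lies in the ramification group, so $J_H(K_0)=\{0\}$. Write $K_i=K_{i-1}(\theta_i)$. By Lemma \ref{keylemma}(iv), $\theta_i$ has depth one over $K_{i-1}$. Proposition \ref{step}, applied $h$ times, shows that $I_H$ is isomorphic to $I_{-D_1(\theta_i,K_{i-1})}$ for some $i$. By Theorem \ref{main} for $K_i/K_{i-1}$, this module is isomorphic to $\mathcal I_i\VR_L$.

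If $K_i/K_{i-1}$ is defectless, then $D_1(\theta_i,K_{i-1})$ has a maximum and the module is principal. Since the defect is multiplicative, at most $\log_p\dfc(\E)$ steps have defect.
\end{proof}

For $\dfc(\E)=1$ this recovers, over a Henselian base, the principality result \cite[Proposition 3.1]{Ku}. The bound is attained in the proof of Theorem \ref{prescribed} when $\Sigma$ consists of $d$ numbers that are distinct modulo $\Q$, since the defect is then $p^d$.

\subsection{An example}\label{secexample}

We show that the values $s_\ell(H)$, $\ell\geq1$, cannot be recovered from the conjugate distances and the cuts of the sets $D_{m_\ell}(\theta,K)$.

Take a diagonal chain with $d=2$ and $\rho_1=\rho_2=1$. For $w\in\{0,t^3\}$, let $\sigma$ and $\tau$ be the translations by $(t^4,w)$ and $(0,t^4)$. Put $G=\langle\sigma,\tau\rangle$, $K=L^G$ and $\theta=x_1+t^5x_2$. For both choices of $w$ and for $i,j\in\F_p$,
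\[
v(\sigma^i\tau^j\theta-\theta)=
\begin{cases}4,&i\neq0,\\ 9,&i=0,\ j\neq0.\end{cases}
\]

The operator $U=t^{-4}(\sigma-1)-t^{-8}w(\tau-1)$ kills $K$, and $U\theta=1$. Lemma \ref{operators} gives $\ord(U-\partial_1)\geq0$, so $\ord U=-1$. Hence $v(\theta-c)\leq1$ for all $c\in K$. The elements $c_{1,\nu}$ show that $\sup D_1(\theta,K)=1$.

Since $\deg_Kx_1=p$ and $v(\theta-x_1)=5$, Lemma \ref{keylemma}(iv) shows that the degrees of $\theta$ are $1,p,p^2$. If $\deg_Kb=p$ and $v(\theta-b)>4$, then Krasner's lemma gives $b\in K(x_1)=L^{\langle\tau\rangle}$. In that case $v(\theta-b)\leq v(\tau\theta-\theta)-\ord(\tau-1)=6$. The elements $x_1+t^5c_{2,\nu}$ show that $\sup D_p(\theta,K)=6$. Neither supremum is attained, because $L/K$ is immediate.

So the two extensions have the same conjugate distances, the same Okutsu degrees and the same cuts at these degrees. Nevertheless, Lemma \ref{operators} and \eqref{diagord} give
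\[
I_G=I_{>3}\quad\text{if }w=0,\qquad\qquad I_G=I_{>2}\quad\text{if }w=t^3.
\]
The term $\ell=0$ of Theorem \ref{main} is $I_{>3}$ in both cases. For $w=t^3$, the ideal $I_G$ therefore comes from the term $\ell=1$.

\end{document}
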